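\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\slf}{S}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\vac}{|\,0\,\rangle}
\newcommand{\hV}{\widehat{V}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
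\numberwithin{equation}{section}

\begin{document}
\begin{center}\large
A characterization of orbifold models\\ associated with symplectic fermions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a non-rational, simple, self-dual vertex operator algebra of CFT type which satisfies Zhu's finiteness condition. We prove that $V$ is a finite orbifold of the tensor product of symplectic fermions and a rational vertex operator superalgebra if and only if every simple module $X$ with $\Ext^1(V,X)\ne0$ is local with respect to itself. An equivalent condition is that $|\dim X|=\FP X$ for these modules. We also count one-point functions of such orbifolds, and show that the upper bound of Arike and Nagatomo in terms of Zhu's algebra can fail to be sharp by an arbitrarily large amount.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect-1}
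The even part $\F^+$ of the vertex operator superalgebra $\F$ of $d$ pairs of symplectic fermions satisfies Zhu's finiteness condition and is not rational \cite{A}. Further examples are obtained by tensoring $\F$ with a rational superalgebra and taking the fixed points of a finite group. In this paper we determine, in terms of the module category alone, which vertex operator algebras arise in this way.

Much is known about the examples themselves. Following Miyamoto \cite{M}, Arike and Nagatomo \cite{AN} constructed $2^{2d-1}+3$ one-point functions of $\F^+$ and conjectured that these form a basis. Adamovi\'c and \v{C}eperi\'c \cite{AC} proved this, and Gui and Zhang \cite{GZ} described the one-point functions of every vertex operator algebra with Zhu's finiteness condition. Other orbifolds of $\F$ are studied in \cite{K,CL}. These works do not explain how to recognize symplectic fermions in an algebra which is given abstractly. An orbifold contains no fermionic field, so the fermions must be recovered from its modules.

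Let $V$ be simple, self-dual and of CFT type, and let it satisfy Zhu's finiteness condition. By a recent theorem of McRae \cite{Mc3}, its modules form a modular tensor category. Hence $V$ fails to be rational exactly when there is a simple module $X$ with $\Ext^1(V,X)\neq0$. We call such an $X$ a \textit{screening module}. Our main result, Theorem \ref{thm-main}, says that the following conditions on a non-rational $V$ are equivalent.
\begin{enumerate}
\item[(1)] $V\cong(\F\otimes U)^G$ for a strongly rational superalgebra $U$ and a finite group $G$.
\item[(2)] For each screening module $X$, the operator $L_0$ is semisimple on $X\boxtimes X$ with integral eigenvalues.
\item[(3)] Each screening module generates a semisimple tensor category.
\item[(4)] $|\dim X|=\FP X$ for each screening module $X$.
\end{enumerate}
There is no assumption on the central charge, on the growth of characters or on generators. The space of fermions, the group $G$ and the superalgebra $U$ are all constructed from $V$.

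The theorem is a logarithmic analogue of the decoupling theorem of Goddard and Schwimmer \cite{GS} for fields of weight $1/2$. It also complements the observation that a pseudo-unitary module category forces rationality (see \cite{GR}). By (4), asking for pseudo-unitarity only up to sign, and only on screening modules, adds exactly the symplectic fermion orbifolds. The theorem does not describe all logarithmic theories. For example, the screening module of the triplet algebra $\mathscr{W}(p)$ has dimension $-1$ and Frobenius--Perron dimension $p-1$ (see \cite{NT,TW}), so the conditions fail for $p\ge3$.

The relation between extensions of the vacuum module and fields of weight one is familiar from constructions of logarithmic modules \cite{FFHST,AM,CCG}. The categorical input is Deligne's theorem \cite{D} and the classification of quasisymmetric categories by Etingof and Gelaki \cite{EG}; see also \cite{BN}. The main step is to show that the fields obtained from extensions have non-degenerate two-point functions. We deduce this from the non-degeneracy of the braiding.

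We then return to one-point functions. Arike and Nagatomo bounded the dimension of their space by the dimension of the space of symmetric linear functions on Zhu's algebra, and the two agree for $\F^+$ \cite{AN,AC}. We show that, among the algebras in (1), the difference is unbounded.

The paper is arranged as follows. In Sect.~\ref{sect-2}, we collect the results on module categories and orbifolds which we use.

In Sect.~\ref{sect-3}, we introduce screening modules and prove that (2), (3) and (4) are equivalent.

In Sect.~\ref{sect-4}, we construct a superalgebra containing $V$, split off the symplectic fermions, and prove the main theorem.

Sect.~\ref{sect-5} treats one-point functions and Zhu's algebra.

\section{Preliminaries}\label{sect-2}
In this section, we fix terminology and state the known results needed later. The ground field is $\C$.

\subsection{Strongly finite vertex operator algebras}
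A vertex operator algebra $V$ is of \textit{CFT type} if $V=\bigoplus_{n\geq0}V_n$ and $V_0=\C\vac$. It is \textit{strongly finite} if it is simple, of CFT type, isomorphic to its contragredient, and satisfies Zhu's finiteness condition $\dim V/C_2(V)<\infty$. For a simple $V$ of CFT type, self-duality means $L_1V_1=0$ \cite{L}. A strongly finite $V$ is \textit{strongly rational} if it is also rational.

Let $\Rep V$ be the category of grading-restricted generalized $V$-modules.

\begin{theorem}[\cite{H}, {\cite[Theorem 4.5]{Mc3}}]\label{thm-modular}
If $V$ is strongly finite, then $\Rep V$ is a finite ribbon tensor category with non-degenerate braiding. The dual of $M$ is its contragredient $M'$, and the twist is $\theta=e^{2\pi iL_0}$.
\end{theorem}

We write $\dim$ for the categorical dimension and $\FP$ for the Frobenius--Perron dimension. We use the basic facts on finite tensor categories from \cite{EGNO}. In particular, $\boxtimes$ is exact, projective objects are injective and form a tensor ideal, and
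\begin{equation}\label{eq-ext11}
\Ext^1(V,V)=0.
\end{equation}
The algebra $V$ is rational if and only if $V$ is projective in $\Rep V$. The block of $\Rep V$ containing $V$ is called the \textit{vacuum block}.

A \textit{tensor subcategory} is a full subcategory which contains $V$ and is closed under direct sums, subquotients, tensor products and duals. If it is semisimple, we call it a \textit{fusion subcategory}. Two modules $M$ and $N$ \textit{centralize} each other if the double braiding $c^2_{M,N}=c_{N,M}c_{M,N}$ is the identity. The modules centralizing all objects of a given collection $\mathcal{D}$ form a tensor subcategory $\mathcal{D}^c$.

\begin{theorem}[{\cite[Sect.~4]{S}}]\label{thm-double}
Every tensor subcategory $\mathcal{D}$ of $\Rep V$ satisfies $\mathcal{D}^{cc}=\mathcal{D}$.
\end{theorem}

A finite supergroup is given by a finite group $G$, a central element $u$ with $u^2=1$, and a finite-dimensional $G$-module $\mathfrak{a}$ on which $u=-1$. Its representations are the modules over the Hopf algebra $\bigwedge(\mathfrak{a})\rtimes\C[G]$, with parity defined by $u$. The simple representations are those of $G$, and they generate a symmetric fusion category $\Rep(G,u)$.

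\begin{theorem}\label{thm-DEG}
Let $\mathcal{D}$ be a braided finite tensor category.
\begin{enumerate}
\item[{\rm(1)}] {\rm(\cite{D})} If $\mathcal{D}$ is symmetric, it is the category of representations of a finite supergroup.
\item[{\rm(2)}] {\rm(\cite[Theorem 2.18]{EG})} If any two simple objects of $\mathcal{D}$ centralize each other, then $\mathcal{D}$ is obtained from the category of representations of a finite supergroup by changing only the associator and the braiding.
\end{enumerate}
\end{theorem}

\subsection{Extensions and orbifolds}\label{sect-2-2}
All vertex operator superalgebras in this paper are $\Z$-graded, so parity is not tied to weight. We call a superalgebra $U=U^\ev\oplus U^\od$ \textit{strongly rational} if it is simple and of CFT type and $U^\ev$ is strongly rational. The case $U^\od=0$ is allowed.

Let $V$ be strongly finite. Superalgebras extending $V$ with the same Virasoro element correspond to commutative superalgebras in $\Rep V$ with trivial twist, and their modules correspond to local modules \cite{HKL,CKL,CKM}. A vertex operator algebra extending $V$ with the same Virasoro element satisfies Zhu's finiteness condition \cite{ABD}.

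In the other direction, let $W$ be a simple superalgebra and let $G\subset\Aut W$ be a finite group containing the parity involution $u$. Suppose that $V=W^G$ is strongly finite. Then
\begin{equation}\label{eq-schur}
W=\bigoplus_{\rho}\rho^*\otimes X_\rho ,
\end{equation}
where $\rho$ runs over the irreducible representations of $G$. The $X_\rho$ are inequivalent simple $V$-modules, and they span a fusion subcategory equivalent to $\Rep(G,u)$ \cite{DLM1,Mc1}. In particular, a non-zero odd part $W^\od$ is a simple current of order two for $W^\ev$, and it centralizes itself.

\begin{theorem}\label{thm-orbifold}
\begin{enumerate}
\item[{\rm(1)}] {\rm(\cite{R})} The fixed points of a finite group of automorphisms of a strongly finite (resp.\ strongly rational) vertex operator algebra are strongly finite (resp.\ strongly rational).
\item[{\rm(2)}] {\rm(\cite[Main Theorem 1]{Mc2})} For $W$, $G$ and $V$ as above, the functor $\Ind=W\boxtimes-$ identifies $\Rep V$ with the $G$-equivariantization of the direct sum, over $g\in G$, of the categories of $g$-twisted $W$-modules.
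\end{enumerate}
\end{theorem}

\subsection{Symplectic fermions}
Let $\frakh$ be a symplectic vector space of dimension $2d>0$. The simple superalgebra $\F=\F(\frakh)$ is freely generated by odd vectors $\psi\in\frakh$ of weight one, with
\begin{equation}\label{eq-sf}
[\psi_{(m)},\psi'_{(n)}]_+=m\langle\psi,\psi'\rangle\delta_{m+n,0}.
\end{equation}
The group $\Sp(\frakh)$ acts on $\F$. By \cite{A}, the even part $\F^+$ is strongly finite. Its simple modules are $\F^+$, the odd part $\F^-$, and the two halves $\F_t^\pm$ of the twisted module. The last two do not centralize $\F^-$.

We shall also use the $\F$-module $\F_+\cong\F\otimes\bigwedge(\frakh)$, on which the zero modes $\psi_{(0)}$ act freely. On this module, the nilpotent part of $L_0$ is multiplication by the element of $\bigwedge^2(\frakh)$ dual to the symplectic form \cite{A,AN}.

\section{Screening modules}\label{sect-3}
In this section, $V$ is strongly finite. We study the extensions of $V$ by simple modules and their behaviour under orbifolds.

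\subsection{Screening currents}
\begin{definition}
A \textit{screening module} of $V$ is a simple module $X$ such that $\Ext^1(V,X)\ne0$.
\end{definition}

Thus $V$ is rational if and only if it has no screening module. A screening module lies in the vacuum block, so its twist is the identity.

Let $M$ be a module whose generalized weight space of weight $0$ is zero. In an extension $0\to M\to E\to V\to0$, there is a unique vector $\chi\in E$ of generalized weight $0$ which maps to $\vac$. We call $\psi_E=L_{-1}\chi\in M$ the \textit{current} of $E$.

\begin{lemma}\label{lem-current}
The map $E\mapsto\psi_E$ is an injective linear map from $\Ext^1(V,M)$ to the generalized weight space of $M$ of weight one. For every $a\in V$, the series $e^{zL_{-1}}Y(a,-z)\psi_E$ has zero residue.
\end{lemma}
\begin{proof}
Linearity follows from the definition of the Baer sum. If $L_{-1}\chi=0$, then $\chi$ is vacuum-like \cite{L}, and $a\mapsto a_{(-1)}\chi$ splits the extension. The series in the statement is the derivative of the Laurent series $e^{zL_{-1}}Y_E(a,-z)\chi$.
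\end{proof}

\subsection{Local screening modules}
\begin{lemma}\label{lem-kirby}
Every fusion subcategory $\mathcal{E}$ of $\Rep V$ centralizes the vacuum block.
\end{lemma}
\begin{proof}
Let $S$ run over the simple objects of $\mathcal{E}$. The number $\dim\mathcal{E}=\sum_S(\dim S)^2$ is not zero. For any module $M$, put
\[
\pi_M=\frac{1}{\dim\mathcal{E}}\sum_S\dim S\cdot(\tr_S\boxtimes\id_M)(c^2_{S,M}).
\]
This is a natural endomorphism of the identity functor, so it has a single eigenvalue on each block. Since $\pi_V=\id$, it is invertible on the vacuum block. Sliding a strand coloured by $T\in\mathcal{E}$ over the loop which defines $\pi_M$ gives
\[
c^2_{T,M}\circ(\id_T\boxtimes\pi_M)=\id_T\boxtimes\pi_M.
\]
This is the usual handle slide (cf.\ \cite{Mu}), which uses only the semisimplicity of $\mathcal{E}$. Hence $c^2_{T,M}=\id$ for $M$ in the vacuum block.
\end{proof}

\begin{proposition}\label{prop-local}
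The following conditions on a screening module $X$ are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $L_0$ is semisimple on $X\boxtimes X$ with integral eigenvalues.
\item[{\rm(2)}] The tensor subcategory $\langle X\rangle$ generated by $X$ is semisimple.
\item[{\rm(3)}] $|\dim X|=\FP X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\theta_X=\id$, we have $c^2_{X,X}=\theta_{X\boxtimes X}$. Hence (1) says that $X$ centralizes itself, that is, that $\langle X\rangle$ is symmetric. In that case $\langle X\rangle$ is the category of representations of a finite supergroup, by Theorem \ref{thm-DEG}~(1). It is generated by a simple object, so it is of the form $\Rep(G,u)$. This gives (2) and (3). By Lemma \ref{lem-kirby}, (2) implies (1).

Assume (3). Since $\dim$ is a character of the Grothendieck ring, we have $|\dim M|\le\FP M$ for all $M$. Equality holds for every tensor product of copies of $X$ and $X'$. By additivity, it holds for every direct summand of such a product.

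Let $P$ be an indecomposable projective object of the finite tensor category $\langle X\rangle$. It is a subquotient of a direct sum of such products. Being projective and injective in $\langle X\rangle$, it is a direct summand of one of them. Thus $\dim P\neq0$, and $V$ is a direct summand of $P\boxtimes P'$. So $V$ is projective in $\langle X\rangle$, which proves (2).
\end{proof}

We call a screening module \textit{local} if it satisfies these conditions.

\begin{corollary}\label{cor-E}
Suppose that all screening modules of $V$ are local. Then they generate a symmetric fusion subcategory $\mathcal{E}\simeq\Rep(G,u)$ with trivial twist.
\end{corollary}
\begin{proof}
By Proposition \ref{prop-local} and Lemma \ref{lem-kirby}, any two screening modules centralize each other. So $\mathcal{E}$ is symmetric and its twist is trivial. It is generated by simple objects, and Theorem \ref{thm-DEG}~(1) applies.
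\end{proof}

\subsection{Screening modules of orbifolds}
\begin{lemma}\label{lem-orb}
Let $\hV$ be strongly finite, let $K\subset\Aut\hV$ be finite, and set $V=\hV^K$.
\begin{enumerate}
\item[{\rm(1)}] For every $\hV$-module $N$, restriction to $V$ followed by pull-back along $V\subset\hV$ is an isomorphism $\Ext^1_{\hV}(\hV,N)\to\Ext^1_V(V,N)$.
\item[{\rm(2)}] Every screening module of $\hV$ is a quotient of $\hV\boxtimes X$ for some screening module $X$ of $V$.
\item[{\rm(3)}] Every screening module of $V$ is a $V$-submodule of a screening module of $\hV$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{T}$ be the direct sum of the categories of $g$-twisted $\hV$-modules for $g\in K$. The functor $\Ind\colon\Rep V\to\mathcal{T}$ is left adjoint to restriction, and both functors are exact. Therefore
\begin{equation}\label{eq-shapiro}
\Ext^1_{\mathcal{T}}(\hV,N)\cong\Ext^1_V(V,N)\qquad(N\in\mathcal{T}).
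\end{equation}
The left side is zero if $N$ is $g$-twisted with $g\ne1$, and it is $\Ext^1_{\hV}(\hV,N)$ if $N$ is untwisted. This proves (1).

Under Theorem \ref{thm-orbifold}~(2), $\Ind$ forgets the equivariant structure, and restriction sends $N$ to the sum of its $K$-conjugates. Both functors preserve semisimplicity. Indeed, the socle of an equivariant object is equivariant, and an equivariant object which is semisimple in $\mathcal{T}$ is semisimple by Maschke's argument.

A screening module $N$ of $\hV$ is therefore semisimple over $V$. By (1), it contains a screening module $X$ of $V$. Adjunction gives (2).

Let $X$ be a screening module of $V$. Since $V$ is a direct summand of $\hV$, the module $X$ is a direct summand of the restriction of $\Ind X$. By \eqref{eq-shapiro}, some simple summand $N$ of $\Ind X$ is a screening module of $\hV$. By adjunction, $N$ contains $X$. This proves (3).
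\end{proof}

\section{Decoupling of symplectic fermions}\label{sect-4}
In this section, we prove the main theorem. Until Theorem \ref{thm-main}, we assume that $V$ is strongly finite and not rational, and that all its screening modules are local.

\subsection{The superalgebra $W$}
Let $\mathcal{E}\simeq\Rep(G,u)$ be as in Corollary \ref{cor-E}, and let $X_\rho\in\mathcal{E}$ correspond to $\rho$. The algebra of functions on $G$, graded by $u$, is a simple commutative superalgebra in $\Rep(G,u)$. By Sect.~\ref{sect-2-2}, it defines a simple $\Z$-graded vertex operator superalgebra $W\supset V$. Translations give an action of $G$ on $W$ in which $u$ is the parity, $W^G=V$, and \eqref{eq-schur} holds. We set
\[
\hV=W^\ev,\qquad\Pi=W^\od .
\]
The construction does not by itself exclude negative weights in $W$, so we deal with this first.

\begin{proposition}\label{prop-cft}
The superalgebra $W$ is of CFT type, and $\hV$ is strongly finite.
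\end{proposition}
\begin{proof}
Let $\lambda\colon W\to V\to V_0=\C$ be the projection. We have $X_{\rho^*}\cong X_\rho'$, and the product $X_\rho\times X_{\rho^*}\to V$ is the evaluation. Thus its vacuum coefficient pairs the lowest weight spaces of $X_\rho$ and $X_{\rho^*}$ perfectly.

Let $-n\le0$ be the lowest weight of $W$. Choose $\rho$ such that $X_\rho$ has lowest weight $-n$. Using dual bases of $\rho^*$ and $\rho$, we find $v_i,v^i\in W_{-n}$ for which the series $a(z)=\sum_iY(v_i,z)v^i$ is $G$-invariant and has non-zero vacuum coefficient. Since $V$ is of CFT type,
\[
a(z)\in z^{2n}\bigl(\gamma\vac+zV[[z]]\bigr),\qquad\gamma\neq0.
\]
Consider the rational function
\[
f=\sum_{i,j}\lambda\bigl(Y(v_i,z_1)Y(v^i,z_2)Y(v_j,z_3)Y(v^j,z_4)\vac\bigr).
\]
Its expansion in $z_1-z_2$ and $z_3-z_4$ begins with $\gamma^2(z_1-z_2)^{2n}(z_3-z_4)^{2n}$. So $f\ne0$.

For $v,w\in W_{-n}$, we have $Y(v,z)w\in z^nW[[z]]$, because $W$ has no weight below $-n$. Hence $f$ is a polynomial in $z_1$, with a zero of order at least $n$ at each of $z_2,z_3,z_4$. For $w\in W_m$, the series $\lambda(Y(v_i,z_1)w)$ is a multiple of $z_1^{n-m}$, and $m\geq-n$. So $f$ has degree at most $2n$ in $z_1$. It follows that $3n\le2n$, that is, $n=0$.

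Now $W_0$ is a finite-dimensional supercommutative algebra under the $(-1)$-st product, and the form $\lambda(a_{(-1)}b)$ on it is non-degenerate. Its nilradical is $G$-stable and contains no non-zero invariant. So $\lambda$ vanishes on this ideal, and the ideal is zero. Thus $W_0$ is spanned by idempotents.

The vertex subalgebra generated by $W_0$ is a commutative algebra with derivation $L_{-1}$. Hence $L_{-1}$ kills every idempotent of $W_0$, and all vectors of $W_0$ are vacuum-like. As $V$ occurs once in \eqref{eq-schur}, we get $W_0=\C\vac$.

Finally, $L_1\colon W_1\to W_0$ is $G$-invariant and vanishes on $V_1$, so it is zero. Hence the simple algebra $\hV$ is self-dual. It extends $V$, so it satisfies Zhu's finiteness condition.
\end{proof}

\begin{lemma}\label{lem-only}
The module $\Pi$ is non-zero and is the only screening module of $\hV$.
\end{lemma}
\begin{proof}
We have $V=\hV^{G/\langle u\rangle}$. By Lemma \ref{lem-orb}~(3), $\hV$ has a screening module. By Lemma \ref{lem-orb}~(2), any such module is a quotient of some $\hV\boxtimes X_\rho$. A computation in $\Rep G$ shows that $\hV\boxtimes X_\rho$ is a direct sum of copies of $\hV$ if $\rho(u)=1$, and of $\Pi$ if $\rho(u)=-1$. The module $\hV$ is excluded by \eqref{eq-ext11}.
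\end{proof}

\subsection{The form on screening currents}\label{sect-4-2}
In this subsection, we work in $\Rep\hV$. Since $\Pi_0=0$, Lemma \ref{lem-current} embeds $\Ext^1(\hV,\Pi)$ in $\Pi_1$. Let $\frakh\subset\Pi_1$ be the image. Define a skew-symmetric form on $\frakh$ by $\psi_{(1)}\psi'=\langle\psi,\psi'\rangle\vac$.

\begin{lemma}\label{lem-zero}
For $\psi\in\frakh$, the operator $\psi_{(0)}$ is zero on $W$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-current} and skew-symmetry, $\psi_{(0)}\hV=0$. Hence $\psi_{(0)}\colon\Pi\to\hV$ is a homomorphism of $\hV$-modules. These modules are simple and inequivalent.
\end{proof}

Let $\mathcal{C}_0=\langle\Pi\rangle^c$. For $M\in\mathcal{C}_0$, the module $\widetilde{M}=W\boxtimes M=M\oplus(\Pi\boxtimes M)$ is an untwisted $W$-module. By Lemma \ref{lem-zero}, the zero mode of any $\psi\in\frakh$ supercommutes with the action of $W$ on $\widetilde{M}$. In particular, $\psi_{(0)}^2=0$ on $\widetilde M$.

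\begin{lemma}\label{lem-monodromy}
Let $E$ be a non-split extension of $\hV$ by $\Pi$, with current $\psi$. A module $M\in\mathcal{C}_0$ centralizes $E$ if and only if $\psi_{(0)}M=0$ in $\widetilde{M}$.
\end{lemma}
\begin{proof}
Let $\mathcal{Y}$ be the universal intertwining operator from $E\times M$ to $E\boxtimes M$. The double braiding replaces $\mathcal{Y}(\cdot,z)$ by $\mathcal{Y}(\cdot,e^{2\pi i}z)$. By exactness, $\Pi\boxtimes M$ is a submodule of $E\boxtimes M$. For $m\in M$, we have
\[
\frac{d}{dz}\mathcal{Y}(\chi,z)m=\mathcal{Y}(\psi,z)m=Y_{\widetilde{M}}(\psi,z)m,
\]
and the last series has only integral powers of $z$. Therefore
\[
\mathcal{Y}(\chi,e^{2\pi i}z)m-\mathcal{Y}(\chi,z)m=2\pi i\,\psi_{(0)}m .
\]
The vector $\chi$ generates $E$, because $E$ is non-split and $\Pi$ is simple. So the two intertwining operators agree if and only if they agree on $\chi$.
\end{proof}

\begin{lemma}\label{lem-cover}
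The projective cover $P$ of $\hV$ is isomorphic to a tensor product $E_1\boxtimes\dotsb\boxtimes E_r$ of extensions of $\hV$ by $\Pi$.
\end{lemma}
\begin{proof}
For simple modules $S$ and $T$, we have $\Ext^1(\Pi,T)\cong\Ext^1(\hV,\Pi\boxtimes T)$ and $\Ext^1(T,S)\cong\Ext^1(S',T')$. By Lemma \ref{lem-only}, the simple modules of the vacuum block are thus $\hV$ and $\Pi$. The block is therefore a tensor subcategory, and its simple objects centralize each other.

By Theorem \ref{thm-DEG}~(2), the block is equivalent to the category of modules over some $\bigwedge(\mathfrak{a})\rtimes\C[\Z_2]$, with the same tensor product of objects. There the projective cover of the unit is $\bigwedge(\mathfrak{a})$. A basis $a_1,\dots,a_r$ of $\mathfrak{a}$ writes it as the tensor product of the two-dimensional modules $\bigwedge(\C a_i)$.
\end{proof}

\begin{proposition}\label{prop-nondeg}
The form $\langle\;,\,\rangle$ on $\frakh$ is non-degenerate.
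\end{proposition}
\begin{proof}
Suppose that $\psi=\psi_E\neq0$ is orthogonal to $\frakh$. Let $\mathcal{K}=\{E\}^c$. It is a tensor subcategory of $\mathcal{C}_0$, since $\Pi\subset E$. We show that $\mathcal{K}=\mathcal{C}_0$.

Let $S\in\mathcal{C}_0$ be simple. Then $\widetilde{S}$ is simple as a $\Z_2$-graded $W$-module. The kernel of $\psi_{(0)}$ on $\widetilde{S}$ is a graded submodule, and it is non-zero because $\psi_{(0)}^2=0$. Hence $\psi_{(0)}=0$ on $\widetilde{S}$, and $S\in\mathcal{K}$ by Lemma \ref{lem-monodromy}.

Next, let $E_1$ be a non-split extension of $\hV$ by $\Pi$, with generator $\chi_1$ and current $\psi_1=L_{-1}\chi_1$. It lies in $\mathcal{C}_0$ by Lemma \ref{lem-kirby}. The module $\widetilde{E}_1$ has no negative weights, so $\psi_{(1)}\chi_1=0$. From $[L_{-1},\psi_{(1)}]=-\psi_{(0)}$ we obtain
\[
\psi_{(0)}\chi_1=\psi_{(1)}\psi_1 .
\]
The right side is computed in the submodule $W\boxtimes\Pi$, which is $W$ with reversed parity. It is thus a multiple of $\langle\psi,\psi_1\rangle=0$. As $\chi_1$ generates $E_1$, we get $\psi_{(0)}E_1=0$, and so $E_1\in\mathcal{K}$. By Lemma \ref{lem-cover}, $P\in\mathcal{K}$.

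For every simple $S\in\mathcal{C}_0$, the module $P\boxtimes S$ is projective, maps onto $S$, and lies in $\mathcal{K}$. Every object of $\mathcal{C}_0$ is a quotient of a direct sum of such modules. Hence $\mathcal{K}=\mathcal{C}_0$.

This means that $E\in\langle\Pi\rangle^{cc}$. By Theorem \ref{thm-double}, $E$ lies in the semisimple category $\langle\Pi\rangle$. So $E$ splits, contrary to $\psi\ne0$.
\end{proof}

\subsection{The classification theorem}
\begin{proposition}\label{prop-split}
We have $W=\F(\frakh)\otimes U$, where the commutant $U$ of $\frakh$ is a strongly rational superalgebra.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-zero}, the modes of $\frakh$ satisfy \eqref{eq-sf}, and the zero modes vanish on $W$. By Proposition \ref{prop-nondeg}, the other modes generate the Clifford algebra of a non-degenerate form. As $W$ is graded and bounded below, it is the tensor product of the Fock module $\F(\frakh)$ and the space
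\[
U=\{w\in W\mid\psi_{(n)}w=0\text{ for all }\psi\in\frakh,\ n\ge0\}.
\]
The vectors of $\frakh$ are primary of weight one. So $U$ is a vertex operator superalgebra with Virasoro element $\omega-\omega_{\F}$. It is simple and of CFT type, and $L_1U_1=0$, because the same holds for $W$.

The algebra $B=\F^+\otimes U^\ev$ consists of the fixed points in $\hV$ of the parity of $\F$. By Theorem \ref{thm-orbifold}~(1), $B$ is strongly finite, and hence so is $U^\ev$.

It remains to show that $U^\ev$ has no screening module. Suppose that $0\to N\to E\to U^\ev\to0$ is non-split with $N$ simple. Then $\F^+\otimes E$ is a non-split extension of $B$, so $\F^+\otimes N$ is a screening module of $B$. By Lemmas \ref{lem-orb}~(3) and \ref{lem-only}, it is a submodule of
\[
\Pi=(\F^-\otimes U^\ev)\oplus(\F^+\otimes U^\od).
\]
Therefore $N\cong U^\od$. The extension $\F^+\otimes E$ now gives a class in $\Ext^1_B(B,\Pi)$ whose current is the non-zero vector $\vac\otimes\psi_E\in\F^+\otimes U^\od$.

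The isomorphism of Lemma \ref{lem-orb}~(1) preserves currents. So this current belongs to $\frakh\subset\F^-\otimes U^\ev$, which is a contradiction.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm-main}
Let $V$ be a strongly finite vertex operator algebra which is not rational. The following conditions are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $V\cong(\F(\frakh)\otimes U)^G$, where $U$ is a strongly rational superalgebra and $G$ is a finite subgroup of $\Sp(\frakh)\times\Aut U$ containing the parity involution of $\F(\frakh)\otimes U$.
\item[{\rm(2)}] For every screening module $X$, the operator $L_0$ is semisimple on $X\boxtimes X$ with integral eigenvalues.
\item[{\rm(3)}] Every screening module generates a fusion subcategory.
\item[{\rm(4)}] $|\dim X|=\FP X$ for every screening module $X$.
\end{enumerate}
If they hold, the data in {\rm(1)} can be chosen so that $G$ acts faithfully on $\frakh$, the screening modules generate $\Rep(G,u)$, and
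\begin{equation}\label{eq-h}
\frakh\cong\bigoplus_\rho\rho^*\otimes\Ext^1(V,X_\rho)
\end{equation}
as $G$-modules. Moreover, every algebra as in {\rm(1)} with $\frakh\neq0$ is strongly finite and not rational.
\end{theorem}
\begin{proof}
Conditions (2), (3) and (4) are equivalent by Proposition \ref{prop-local}. Assume that they hold. Proposition \ref{prop-split} gives $V=(\F(\frakh)\otimes U)^G$.

By Lemma \ref{lem-orb}~(1), $\frakh$ is also the space of currents of $\Ext^1_V(V,\Pi)$. The group $G$ acts on $\Pi$ by automorphisms of $V$-modules. It therefore preserves $\frakh$, the form on $\frakh$, and the commutant $U$. This proves (1).

All screening modules of $V$ lie in $\Pi$, by Lemmas \ref{lem-orb}~(3) and \ref{lem-only}. So \eqref{eq-schur} gives \eqref{eq-h}. The screening modules generate $\Rep(G,u)$, and hence $G$ acts faithfully on $\frakh$.

Conversely, let $V$ be as in (1) with $\frakh\neq0$. Set $W=\F\otimes U$, $\hV=W^\ev$ and $B=\F^+\otimes U^\ev$. The algebra $\hV$ is simple and of CFT type, satisfies $L_1\hV_1=0$, and extends $B$. So $\hV$ is strongly finite, and so is $V$ by Theorem \ref{thm-orbifold}~(1).

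By Lemma \ref{lem-kirby}, the modules $\F_t^\pm$ are not in the vacuum block of $\F^+$. Since $\F^+$ is not rational, \eqref{eq-ext11} shows that $\F^-$ is its unique screening module. As $U^\ev$ is rational, $\F^-\otimes U^\ev$ is the unique screening module of $B$. It is a simple current, and it induces to the simple $\hV$-module $W^\od$. By Lemma \ref{lem-orb} applied to $B\subset\hV$, the module $W^\od$ is the unique screening module of $\hV$.

Applying Lemma \ref{lem-orb} to $V\subset\hV$, we see that $V$ has a screening module, and that all its screening modules are submodules of $W$. They lie in the fusion subcategory spanned by the $X_\rho$ of \eqref{eq-schur}. So (3) holds.
\end{proof}

Condition (3) involves only the tensor category $\Rep V$, and it is automatic for simple currents.

\begin{corollary}
Let $V$ be strongly finite and not rational.
\begin{enumerate}
\item[{\rm(1)}] If all screening modules of $V$ are simple currents, then $V\cong(\F\otimes U)^G$ with $U$ strongly rational and $G$ abelian.
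\item[{\rm(2)}] If $\Rep V$ is tensor equivalent to $\Rep\F^+$, then $V\cong(\F\otimes U)^\ev$ for a strongly rational superalgebra $U$, with the same number of pairs of symplectic fermions.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), the category $\Rep(G,u)$ is generated by invertible objects, so $G$ is abelian. For (2), there is a single screening module $X$, and it is a simple current of order two. Hence $G=\langle u\rangle$. By \eqref{eq-h}, applied to $V$ and to $\F^+$, both spaces of fermions have the dimension of $\Ext^1(V,X)$.
\end{proof}

\section{One-point functions}\label{sect-5}
In this section, we study the one-point functions of $V=(\F\otimes U)^G$ when $U$ is purely even. Then the parity $u$ acts as $-1$ on $\frakh$ and trivially on $U$.

\subsection{The space of one-point functions}
Let $\mathscr{C}(V)$ be the space of one-point functions \cite{Z,AN}. For an algebra $A$, let $\slf^A=(A/[A,A])^*$ be the space of symmetric linear functions on $A$.

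\begin{theorem}[{\cite[Theorem 3.7]{GZ}}]\label{thm-GZ}
If $A$ is the endomorphism ring of a projective generator of $\Rep V$, then pseudo-trace functions give an isomorphism $\slf^A\cong\mathscr{C}(V)$.
\end{theorem}

The group $G$ permutes the pairs $(g,M)$, where $g\in G$ and $M$ is an isomorphism class of simple $g$-twisted $U$-modules. The stabilizer $G_{g,M}$ contains $u$ and acts projectively on $M$. We write $\frakh^{g}$ and $\frakh^{g,k}$ for the subspaces of $\frakh$ fixed by the indicated elements.

\begin{proposition}\label{prop-count}
Suppose that all these projective actions can be made linear, as they can if $U=\C$ or $G$ is cyclic. Then $\Rep V$ is the direct sum, over the orbits of pairs $(g,M)$, of the categories of finite-dimensional modules over $\bigwedge(\frakh^g)\rtimes\C[G_{g,M}]$. Moreover,
\begin{equation}\label{eq-count}
\dim_\C\mathscr{C}(V)=\sum_{(g,M)}\sum_{k}\dim_\C\bigwedge(\frakh^{g,k})^{Z(k)},
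\end{equation}
where $k$ runs over the conjugacy classes of $G_{g,M}$ and $Z(k)$ is its centralizer in $G_{g,M}$.
\end{proposition}
\begin{proof}
On a $g$-twisted $\F\otimes U$-module, the modes of $\frakh$ with non-zero index generate a Clifford algebra with Fock module $\F_g$, and the zero modes generate $\bigwedge(\frakh^g)$. Twisted $U$-modules are completely reducible, because $U^{\langle g\rangle}$ is strongly rational. So the $g$-twisted modules are the sums $\bigoplus_M\F_g\otimes\Omega_M\otimes M$, where each $\Omega_M$ is a finite-dimensional $\bigwedge(\frakh^g)$-module.

The centralizer of $g$ acts linearly on $\F_g$. Hence an equivariant structure amounts to a compatible action of $G_{g,M}$ on $\Omega_M$, for one pair in each orbit. The first statement now follows from Theorem \ref{thm-orbifold}~(2).

Let $A=\bigwedge(\mathfrak{k})\rtimes\C[H]$ with $\mathfrak{k}=\frakh^g$ and $H=G_{g,M}$. For $v\in\mathfrak{k}$, $x\in\bigwedge^{j}(\mathfrak{k})$ and $k\in H$, we have
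\[
[v,xk]=\bigl((v-(-1)^jk(v))\wedge x\bigr)k .
\]
The quotient $A/[A,A]$ is obtained by factoring out these elements and then taking $H$-coinvariants. The element $u$ removes the odd degrees. In even degrees, the coefficient of $k$ becomes $\bigwedge^{\mathrm{even}}(\mathfrak{k}/(1+k)\mathfrak{k})\cong\bigwedge^{\mathrm{even}}(\mathfrak{k}^{uk})$. Replacing $k$ by $uk$, we obtain
\[
A/[A,A]\cong\bigoplus_k\bigwedge(\mathfrak{k}^k)^{Z(k)}.
\]
The dimension of $\slf^A$ is a Morita invariant, so Theorem \ref{thm-GZ} gives \eqref{eq-count}.
\end{proof}

For $U=\C$, averaging over centralizers turns \eqref{eq-count} into
\begin{equation}
\dim_\C\mathscr{C}(\F^G)=\frac{1}{|G|}\sum_{g,k,l}\det\bigl(1+l\,|\,\frakh^{g,k}\bigr),
\end{equation}
where the sum is over pairwise commuting triples in $G$. For $G=\{\pm1\}$, this is the number $2^{2d-1}+3$ of \cite{AN,AC}.

\subsection{Zhu's algebra and one-point functions}
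Let $\slf^V$ be the space of symmetric linear functions on Zhu's algebra $A_0(V)$. When all simple modules are infinite-dimensional, \cite[Theorem 3.3.4]{AN} gives $\dim_\C\mathscr{C}(V)\le\dim_\C\slf^V$.

\begin{theorem}\label{thm-defect}
For every $n\ge1$, there is a strongly finite $V=(\F\otimes U)^G$ with $d=1$ such that
\[
\dim_\C\mathscr{C}(V)=16n^2+1,\qquad\dim_\C\slf^V\geq16n^2+n .
\]
\end{theorem}
\begin{proof}
Let $\zeta=e^{2\pi i/4n}$, and let $U$ be the tensor product of $n$ copies of the $E_8$ lattice vertex operator algebra. Let $G$ be cyclic of order $4n$. Its generator acts on $\frakh=\C^2$ with eigenvalues $\zeta^{\pm1}$. On the $j$-th factor of $U$, it multiplies the component of lattice degree $\beta$ by $\zeta^{4j\operatorname{ht}\beta}$, where $\operatorname{ht}$ is the height. The element of order two is the parity of $W=\F\otimes U$.

Since $U$ is holomorphic, it has one simple $g$-twisted module for each $g\in G$ \cite{DLM2}. By Proposition \ref{prop-count}, $V$ has $16n^2$ simple modules. In \eqref{eq-count}, the pair $g=k=1$ contributes $2$, and every other pair contributes $1$. This gives the first formula.

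For $a\in\Z/4n\Z$, let $X_a$ be the $\zeta^a$-eigenspace of the generator in $W$, and let $h_a$ be its conformal weight. The eigenvalues on $W_1=\frakh\oplus U_1$ are $\zeta^{\pm1}$ and all powers of $\zeta^4$. Hence $h_0=0$, we have $h_a=1$ if $a=\pm1$ or $a$ is a non-zero multiple of $4$, and $h_a\geq2$ otherwise. In particular,
\begin{equation}\label{eq-minimum}
h_{a\pm1}>h_a\qquad\text{for each of the $n$ classes $a\in4\Z/4n\Z$}.
\end{equation}

Fix such an $a$. The $\zeta^a$-eigenspace of $\F_+\otimes U\cong\bigwedge(\frakh)\otimes W$ is a $V$-module. By \eqref{eq-minimum}, its lowest weight space is
\[
\Omega_a=\Bigl(\bigwedge\nolimits^0(\frakh)\oplus\bigwedge\nolimits^2(\frakh)\Bigr)\otimes T_a,
\]
where $T_a$ is the lowest weight space of $X_a$. It is an $A_0(V)$-module. It is also free over $\C[N]/(N^2)$, where $N=L_0-h_a$, and $\Omega_a/N\Omega_a\cong T_a$. Let $\tau_a(b)$ be the coefficient of $N$ in the trace of $b\in A_0(V)$ on $\Omega_a$ over this commutative ring. Then $\tau_a\in\slf^V$.

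Let $f$ be the monic polynomial whose roots are the conformal weights of the simple modules, each taken once. The ordinary traces on the $16n^2$ simple $A_0(V)$-modules are linearly independent, and they vanish on $f([\omega])*A_0(V)$. On the other hand,
\[
\tau_a\bigl(f([\omega])*b\bigr)=f'(h_a)\tr_{T_a}(b),\qquad f'(h_a)\ne0.
\]
The $T_a$ are inequivalent simple $A_0(V)$-modules. So the $n$ functions $\tau_a$ are linearly independent on $f([\omega])*A_0(V)$. Together with the ordinary traces, they give $16n^2+n$ independent elements of $\slf^V$.
\end{proof}

In Sect.~\ref{sect-4-2}, the absence of other screening modules was used only in Lemma \ref{lem-cover}. We expect that it is not needed for Proposition \ref{prop-nondeg}, so that symplectic fermions also split off in the presence of non-local screening modules. We have not proved this.

\begin{conjecture}
Let $W$ be a simple $\Z$-graded vertex operator superalgebra of CFT type with $W^\ev$ strongly finite. Then the form $\langle\;,\,\rangle$ is non-degenerate on the space of currents of $\Ext^1_{W^\ev}(W^\ev,W^\od)$.
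\end{conjecture}

\begin{thebibliography}{FFHST}
\bibitem[A]{A} T.~Abe, A $\Z_2$-orbifold model of the symplectic fermionic vertex operator superalgebra, Math. Z. 255 (2007).
\bibitem[ABD]{ABD} T.~Abe, G.~Buhl and C.~Dong, Rationality, regularity, and $C_2$-cofiniteness, Trans. Amer. Math. Soc. 356 (2004).
\bibitem[AC]{AC} D.~Adamovi\'c and A.~\v{C}eperi\'c, On Zhu's algebra and $C_2$-algebra for symplectic fermion vertex algebra $SF(d)^+$, arXiv:2005.13842.
\bibitem[AM]{AM} D.~Adamovi\'c and A.~Milas, Lattice construction of logarithmic modules for certain vertex operator algebras, Selecta Math. 15 (2009).
\bibitem[AN]{AN} Y.~Arike and K.~Nagatomo, Some remarks on pseudo-trace functions for orbifold models associated with symplectic fermions, arXiv:1104.0068.
\bibitem[BN]{BN} C.-G.~Bontea and D.~Nikshych, Pointed braided tensor categories, arXiv:1701.00510.
\bibitem[CCG]{CCG} K.~Costello, T.~Creutzig and D.~Gaiotto, Higgs and Coulomb branches from vertex operator algebras, J. High Energy Phys. (2019).
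\bibitem[CKL]{CKL} T.~Creutzig, S.~Kanade and A.~Linshaw, Simple current extensions beyond semi-simplicity, Commun. Contemp. Math. 22 (2020).
\bibitem[CKM]{CKM} T.~Creutzig, S.~Kanade and R.~McRae, Tensor categories for vertex operator superalgebra extensions, Mem. Amer. Math. Soc. 295 (2024).
\bibitem[CL]{CL} T.~Creutzig and A.~Linshaw, Orbifolds of symplectic fermion algebras, arXiv:1404.2686.
\bibitem[D]{D} P.~Deligne, Cat\'egories tensorielles, Mosc. Math. J. 2 (2002).
\bibitem[DLM1]{DLM1} C.~Dong, H.~Li and G.~Mason, Compact automorphism groups of vertex operator algebras, Int. Math. Res. Not. (1996).
\bibitem[DLM2]{DLM2} C.~Dong, H.~Li and G.~Mason, Modular invariance of trace functions in orbifold theory and generalized moonshine, Comm. Math. Phys. 214 (2000).
\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, Quasisymmetric and unipotent tensor categories, arXiv:0708.1487.
\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, Tensor Categories, Amer. Math. Soc., 2015.
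\bibitem[FFHST]{FFHST} J.~Fjelstad, J.~Fuchs, S.~Hwang, A.~Semikhatov and I.~Tipunin, Logarithmic conformal field theories via logarithmic deformations, Nuclear Phys. B 633 (2002).
\bibitem[GR]{GR} T.~Gannon and B.~Rayhaun, Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras, arXiv:2609.00122.
\bibitem[GS]{GS} P.~Goddard and A.~Schwimmer, Factoring out free fermions and superconformal algebras, Phys. Lett. B 214 (1988).
\bibitem[GZ]{GZ} B.~Gui and H.~Zhang, How are pseudo-$q$-traces related to (co)ends?, arXiv:2508.04532.
\bibitem[H]{H} Y.-Z.~Huang, Cofiniteness conditions, projective covers and the logarithmic tensor product theory, J. Pure Appl. Algebra 213 (2009).
\bibitem[HKL]{HKL} Y.-Z.~Huang, A.~Kirillov and J.~Lepowsky, Braided tensor categories and extensions of vertex operator algebras, Comm. Math. Phys. 337 (2015).
\bibitem[K]{K} H.~Kausch, Symplectic fermions, arXiv:hep-th/0003029.
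\bibitem[L]{L} H.~Li, Symmetric invariant bilinear forms on vertex operator algebras, J. Pure Appl. Algebra 96 (1994).
\bibitem[Mc1]{Mc1} R.~McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, Math. Z. 296 (2020).
\bibitem[Mc2]{Mc2} R.~McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, arXiv:1910.13226.
\bibitem[Mc3]{Mc3} R.~McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.
\bibitem[M]{M} M.~Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math. J. 122 (2004).
\bibitem[Mu]{Mu} M.~M\"uger, On the structure of modular categories, Proc. London Math. Soc. 87 (2003).
\bibitem[NT]{NT} K.~Nagatomo and A.~Tsuchiya, The triplet vertex operator algebra $W(p)$ and the restricted quantum group $\bar U_q(sl_2)$ at $q=e^{\pi i/p}$, Adv. Stud. Pure Math. 61 (2011).
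\bibitem[R]{R} A.~Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[S]{S} K.~Shimizu, Non-degeneracy conditions for braided finite tensor categories, Adv. Math. 355 (2019).
\bibitem[TW]{TW} A.~Tsuchiya and S.~Wood, The tensor structure on the representation category of the $\mathcal{W}_p$ triplet algebra, J. Phys. A 46 (2013).
\bibitem[Z]{Z} Y.~Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}
\end{document}
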